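\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tT}{\mathtt T}
\newcommand{\bm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of instability near finite-gap tori]{A short proof of strong nonlinear instability near small finite-gap tori for the 2D cubic NLS equation}
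\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guardia, Hani, Haus, Maspero and Procesi proved that many small finite-gap tori of the defocusing cubic NLS on the circle are strongly unstable in $H^s(\T^2)$, $0<s<1$, and that solutions starting $L^2$-close to them can amplify any $H^s$ norm with $s>1$. We give a short proof of both statements, with the same time bounds, for \emph{all} small finite-gap tori. We replace the given torus by a nearby periodic orbit which drives a three-wave cascade, a mechanism that appears in recent work of X.~Chen for $s>1$. The proof uses no KAM reducibility, no Melnikov conditions, no normal form in two dimensions, and none of the earlier results on growth of Sobolev norms.
\end{abstract}

\maketitle

\section{Introduction}

To prove that an invariant torus is unstable, one need not understand the linearized flow along it. It is enough to find, arbitrarily close to the torus, another invariant object from which escape is easy. This paper applies that remark to the theorem of Guardia, Hani, Haus, Maspero and Procesi \cite{GHHMP}. Those authors work at a strongly nonresonant torus, which requires a KAM scheme and two steps of normal form. We move to a nearby completely resonant torus, where there is no small divisor problem.

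\medskip
\noindent{\bf 1.1. The equation and its finite-gap tori.}
Let $\T=\R/2\pi\Z$. We study smooth solutions of
\begin{equation}\label{NLS}\tag{2D-NLS}
\im\partial_tu+\Delta u=|u|^2u,\qquad (x,y)\in\T^2,
\end{equation}
which exist for all times \cite{Bou93}. Integrals over tori are normalized, so the conserved mass is $M(u)=\int|u|^2=\sum|\widehat u_k|^2$. We put $\|u\|_{H^s}^2=\sum(1+|k|)^{2s}|\widehat u_k|^2$.

Solutions independent of $y$ solve the integrable equation
\begin{equation}\label{NLS1}\tag{1D-NLS}
\im\partial_tq+\partial_x^2q=|q|^2q .
\end{equation}
The Birkhoff map $\Phi:q\mapsto(z_m)_{m\in\Z}$, recalled in Theorem \ref{thm:birkhoff}, turns its flow into a rotation of each $z_m$. A finite set $\cS_0\subset\Z$ and positive actions $I^0=(I^0_m)_{m\in\cS_0}$ thus determine an invariant \emph{finite-gap torus}
\[
\cT=\Phi^{-1}\big(\tT(\cS_0,I^0)\big),\qquad
\tT(\cS_0,I^0)=\{z:\ |z_m|^2=I^0_m\text{ on }\cS_0,\ \ z_m=0\text{ off }\cS_0\}.
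\]
We regard $\cT$ as a set of functions on $\T^2$.

\medskip
\noindent{\bf 1.2. Sobolev norm growth and instability.}
Bourgain \cite{Bou00} asked whether \eqref{NLS} has solutions that are unbounded in $H^s$, $s>1$. Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} obtained arbitrarily large finite growth near zero, by shadowing a chain of heteroclinic orbits in a toy model of four-wave interactions. Guardia and Kaloshin \cite{GuK} added time estimates. This construction was carried to plane waves by Hani \cite{Hani} (see also \cite{GS}), to finite-gap tori in \cite{GHHMP}, and to equations with a multiplicative potential in \cite{BGL}. The proof in \cite{GHHMP} rests on the reducibility theorem of Maspero and Procesi \cite{MP} and on Melnikov conditions up to order four.

X.~Chen \cite{Chen} recently answered Bourgain's question by a different mechanism; see also the announcement \cite{ChenNote}. He tunes a one-dimensional solution so that it is periodic and has a harmonic oscillating exactly like a free wave. This harmonic couples triples of high frequencies, arranged in a binary tree of right triangles. We use the same mechanism, with the same resonance between the triples $\{0,4,5\}$ and $\{1,2,6\}$, and claim no priority for it. The main theorems of \cite{Chen} concern $s>1$ and infinite time intervals. We use none of its results.

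\medskip
\noindent{\bf 1.3. Statement of the result.}

\begin{theorem}\label{thm:main}
For every $d\ge1$ there is $\eps_*>0$ with the following property. Let $\cS_0\subset\Z$ be any set of $d$ modes, let $I^0\in(0,\eps_*)^{\cS_0}$, and let $\cT$ be the corresponding torus.
\begin{enumerate}
\item Let $0<s<1$. There is $\beta>1$ such that, for all small $\delta>0$ and all large $K$, some solution $u$ of \eqref{NLS} and some time $T$ satisfy
\[
\dist_{H^s}(u(0),\cT)\le\delta,\qquad \|u(T)\|_{H^s}\ge K,\qquad 0<T\le e^{(K/\delta)^\beta}.
\]
\item Let $s>1$. There are $\sigma,\sigma'>0$ such that, for all large $K$, some solution $u$ of \eqref{NLS} and some time $T$ satisfy
\[
\dist_{L^2}(u(0),\cT)\le K^{-\sigma'},\qquad \|u(T)\|_{H^s}\ge K\|u(0)\|_{H^s},\qquad 0<T\le e^{K^\sigma}.
\]
\end{enumerate}
\end{theorem}

\noindent{\bf 1.4. Comments on Theorem \ref{thm:main}.}
\begin{enumerate}
\item Theorem 1.1 of \cite{GHHMP} gives these conclusions when $\cS_0$ is generic and $I^0$ lies in a Cantor-like subset of $(\eps/2,\eps)^d$ of positive measure. Both restrictions are removed here. Our initial perturbation has a small one-dimensional component, and this is why the arithmetic of the frequencies of $\cT$ plays no role.

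\item Besides the standard Cauchy theory, we quote two facts, both about the circle: the existence of Birkhoff coordinates and the $L^4$ Strichartz estimate.

\item Three ingredients make the mechanism of \cite{Chen} yield a short proof of the theorem. First, the periodic solution is placed next to a prescribed torus at polynomial cost. Its resonant coefficient, computed in \cite{Chen} from the mKdV flow, is handled here by a positivity argument. Second, our tree avoids both axes, so its dynamics closes on a dyadic system that can be analyzed in a few lines. Third, the approximation argument reduces to a discrete Gronwall inequality for the time-one map.
\end{enumerate}

\medskip
\noindent{\bf 1.5. Scheme of the proof.}
There is one large parameter $L$, which will be a power of $K/\delta$ or of $K$.
\begin{enumerate}
\item In Section \ref{sec:periodic} we open six gaps near frequency $L$, with actions of size $L^{-2}$, and adjust all actions. This gives a periodic solution $q_*$ at distance $O(L^{s-1})$ from $\cT$ in $H^s$, containing a free wave of amplitude $\kappa\ge L^{-6}$.
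\item In Section \ref{sec:toy} we build a tree of right triangles with $L$ leaves. The associated three-wave system carries energy between leaves and root in time at most $L^6$.
\item In Section \ref{sec:approx} we dilate the tree by a huge factor $N$ and add to $q_*$ waves of amplitude $a$ at its frequencies. The cascade takes a time of order $1/a$, instead of the $1/a^2$ of a four-wave process. On this time scale the quadratic terms in the perturbation are harmless in Gronwall's inequality and need not be removed. The error per unit time is of order $a/N+a^3$, so we only need $1/N\ll a\ll1$. This allows $a\approx N^{-s}$ for $0<s<1$.
\end{enumerate}

\section{Notation and functional setting}

\subsection{Notation}
We fix $\cT$ and $s$, and take $L=2^g$ with $g$ a large integer, depending on both. Constants $C,c>0$ may depend on $\cT$ and $s$, but not on $L$ or on the amplitude $a$ introduced later. Constants $C_d$, and all smallness conditions on $\eps_*$, depend only on $d$.

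Multiplying a solution by $e^{2\im M(u)t}$ changes neither its initial value nor its norms. So from now on we work with
\begin{equation}\label{wick}
(\im\partial_t+\Delta)u=\cN(u):=\big(|u|^2-2M(u)\big)u .
\end{equation}
For $u=\sum_nu_n(x)e^{\im ny}$ we write $\Pi u=u_0$ and
\[
\|u\|_1=\sum_{k\in\Z^2}|\widehat u_k|,\qquad \|u\|_X=\sum_{n\in\Z}\|u_n\|_{L^2(\T)}\le\|u\|_1 .
\]

\subsection{The time-one map}
Let $\Psi$ be the time-one map of \eqref{wick}. To study it we use dispersion in one variable and an algebra norm in the other, as is customary on product spaces \cite{TV}.

\begin{lemma}\label{lem:local}
There is an absolute constant $r>0$ such that:
\begin{itemize}
\item[(i)] $\Psi$ extends to a $C^2$ map $\{\|u\|_X<r\}\to X$ with bounded first and second derivatives. Its differential is given by the linearized equation.
\item[(ii)] If $U$ is smooth and $\|U(t)\|_1<r$ for $t\in[t_0,t_0+1]$, then
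\[
\|\Psi(U(t_0))-U(t_0+1)\|_X\le C\sup_{[t_0,t_0+1]}\|(\im\partial_t+\Delta)U-\cN(U)\|_1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Zygmund's $L^4$ inequality \cite{Zyg}, its dual and the Christ--Kiselev lemma \cite{CK} give the standard estimate
\[
\|f\|_{C_tL^2_x}+\|f\|_{L^4}\le C\|f(0)\|_{L^2}+C\|(\im\partial_t+\partial_x^2)f\|_{L^{4/3}}\qquad\text{on }[0,1]\times\T .
\]
Apply it to each $e^{\im n^2t}u_n$, and let $\|u\|_Y=\sum_n(\|u_n\|_{C_tL_x^2}+\|u_n\|_{L^4})$. By H\"older's inequality, Duhamel's formula reads $u=e^{\im t\Delta}u(0)+\mathcal K(u,u,u)$ with $\mathcal K$ bounded and real trilinear on $Y$. Moreover $\|e^{\im t\Delta}u(0)\|_Y\le C\|u(0)\|_X$. The inverse function theorem at $0\in Y$ gives (i).

The norm $\|\cdot\|_1$ is an algebra norm preserved by $e^{\im t\Delta}$. So the solution starting from $U(t_0)$ has norm at most $2r$ for a unit time, and Gronwall's inequality gives (ii).
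\end{proof}

\section{Adapted variables and a resonant periodic solution}\label{sec:periodic}

\subsection{The Birkhoff map}
The following theorem is due to Gr\'ebert and Kappeler \cite{GrK}. We need it only near the origin, where it is also contained in \cite[Theorem 1.1]{Mas}.

\begin{theorem}\label{thm:birkhoff}
There is a real analytic symplectic diffeomorphism $\Phi:L^2(\T)\to\ell^2(\Z)$ such that $\Phi(0)=0$ and $\di\Phi(0)$ is the Fourier transform. If $q\in H^1$, $z=\Phi(q)$ and $I_m=|z_m|^2$, then the mass and momentum of $q$ are $\sum I_m$ and $\sum mI_m$, and \eqref{NLS1} becomes $\im\dot z_m=\alpha_m(I)z_m$ with real $\alpha_m(I)$.
\end{theorem}

Mass and momentum generate phase rotations and translations. Hence
\begin{equation}\label{equiv}
\Phi\big(e^{\im\varphi}q(\cdot+x_0)\big)_m=e^{\im(\varphi+mx_0)}\Phi(q)_m .
\end{equation}
In particular the frequencies for \eqref{wick} are $\omega_m=\alpha_m-2\sum_jI_j$. The goal of this section is the following.

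\begin{proposition}\label{prop:periodic}
There are a finite-gap torus $\cT_*=\Phi^{-1}(\tT_*)$, a solution $q_*$ of \eqref{wick} on $\cT_*$, and an integer $m_*\in[L,L+6]$ such that:
\begin{itemize}
\item[(i)] $\dist_{H^{s'}}(q_*(0),\cT)\le C_{s'}L^{s'-1}$ for every $s'\ge0$.
\item[(ii)] The function $\phi_*(t)=\int_\T q_*(t,x)e^{-\im(m_*x-m_*^2t)}\di x$ has a period at most $2\pi L^2$. Its mean value is $-\im\kappa$, with $L^{-6}\le\kappa\le1$.
\item[(iii)] Every solution $p$ on $\cT_*$ satisfies $\|p\|_1\le C_d\sqrt{\eps_*}$ and $\|\partial_t^j\partial_x^kp\|_1\le C_{j,k}L^{2j+k}$.
\end{itemize}
\end{proposition}

\subsection{Adapted variables}
Let $\cS_1=L+\{0,1,2,4,5,6\}$ and $\cS=\cS_0\cup\cS_1$. Extend $I^0$ by zero to $\cS$. Put $\bm=(m)_{m\in\cS}$ and $\bm^2=(m^2)_{m\in\cS}$.

As a function of the independent variables $(z,\bar z)$, the map $\Phi^{-1}$ is holomorphic and bounded on a ball of $\ell^2\times\ell^2$. Restrict it to $z\in\C^{\cS}$ and expand in monomials $z^\ba\bar z^\bb$. By \eqref{equiv}, each coefficient is a multiple of $e^{\im((\ba-\bb)\cdot\bm)x}$ and vanishes unless $|\ba|-|\bb|=1$. Cauchy's inequalities therefore give
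\begin{equation}\label{series}
\Phi^{-1}(z)(x)=Q\big((z_me^{\im mx})_{m\in\cS}\big),\quad
Q(z)=\sum_{|\ba|-|\bb|=1}c_{\ba\bb}z^\ba\bar z^\bb,\quad |c_{\ba\bb}|\le C_d^{|\ba|+|\bb|},
\end{equation}
and the linear part of $Q$ is $\sum z_m$. These bounds are uniform in $L$. We always work in the region $|I|_\infty\le2\eps_*$.

For $\ell\in\Z^\cS$, let $z^\ell$ be the product of the $z_m^{\ell_m}$ with $\ell_m>0$ and the $\bar z_m^{\,|\ell_m|}$ with $\ell_m<0$. Grouping terms, we write
\[
Q=\sum_\ell c_\ell(I)z^\ell,\qquad \Big(|Q|^2-2\sum I_m\Big)Q=\sum_\ell n_\ell(I)z^\ell ,
\]
where $\ell$ runs over the vectors with $\sum\ell_m=1$. Let $\partial_{\theta_m}=\im(z_m\partial_{z_m}-\bar z_m\partial_{\bar z_m})$, $D_x=\sum m\,\partial_{\theta_m}$ and $D_t=-\sum\omega_m\partial_{\theta_m}$. Suppose first that all $I_m$, $m\in\cS$, are positive. Since $Q\big((z_me^{\im(mx-\omega_mt)})_m\big)$ solves \eqref{wick}, we have
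\begin{equation}\label{inv}
(\im D_t+D_x^2)Q=\Big(|Q|^2-2\sum I_m\Big)Q,\quad\text{that is,}\quad
\big(\ell\cdot\omega-(\ell\cdot\bm)^2\big)c_\ell=n_\ell .
\end{equation}

For the basis vector $\ell=\mathbf e_m$ we have $c_\ell=1+O(|I|)$ and $n_\ell=-I_m+O(|I|^2)$. Thus
\begin{equation}\label{twist}
\nu_m(I):=\omega_m-m^2=\frac{n_{\mathbf e_m}(I)}{c_{\mathbf e_m}(I)}=-I_m+R_m(I).
\end{equation}
Here $R$ is a real power series starting at order two, bounded by $C_d$ on a polydisc depending only on $d$. For small $\eps_*$, it is $\frac18$-Lipschitz for $|\cdot|_\infty$ on the cube $|I|_\infty\le2\eps_*$. We use \eqref{twist} to define $\nu$ and $\omega$ on the whole cube. Then \eqref{inv} holds, by continuity, also when some actions vanish.

Next let $\Omega(\ell)=\ell\cdot\bm^2-(\ell\cdot\bm)^2$. If $\ell=\mathbf e_i+\mathbf e_j-\mathbf e_k$ with $i,j,k$ distinct, then $n_\ell(0)=2$, and \eqref{inv} gives
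\begin{equation}\label{cubic}
c_\ell(0)=2/\Omega(\ell),\qquad \Omega(\ell)=-2(i-k)(j-k).
\end{equation}

\begin{lemma}[A resonant harmonic]\label{lem:quintic}
There is a vector $\ell_*$ supported in $\cS_1$, whose nonzero entries are $1,1,1,-1,-1$, such that
\[
m_*:=\ell_*\cdot\bm\in\cS_1,\qquad \ell_*\cdot\bm^2=m_*^2,\qquad |c_{\ell_*}(I)|\ge10^{-3}\ \text{ for }|I|_\infty\le2\eps_* .
\]
\end{lemma}

\begin{proof}
Let $\lambda\in\Z^\cS$ equal $1$ on $L+\{1,2,6\}$, $-1$ on $L+\{0,4,5\}$, and $0$ on $\cS_0$. Then $\lambda\cdot\bm=\lambda\cdot\bm^2=0$. The mass of $\Phi^{-1}(z)$ consists of the terms $z^\ba\bar z^\bb$ of $Q\bar Q$ with $(\ba-\bb)\cdot\bm=0$, and it equals $\sum|z_m|^2$. So the sextic monomial $z^\lambda$ has coefficient zero in $Q\bar Q$:
\[
\sum c_\ell(0)\overline{c_{\ell'}(0)}=0 .
\]
The sum is over the pairs with disjoint supports, $\ell-\ell'=\lambda$ and $\sum\ell_m=1$. Every such pair has $\ell\cdot\bm=\ell'\cdot\bm$ and $\Omega(\ell)=\Omega(\ell')$.

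In nine pairs, both vectors have three nonzero entries. By \eqref{cubic}, each of these contributes the positive amount $4/\Omega(\ell)^2\ge4/60^2$, for a total of at least $1/100$. In each of the other six pairs, one vector is some $\mathbf e_m$ with $m\in\cS_1$, for which $c_{\mathbf e_m}(0)=1$ and $\Omega(\mathbf e_m)=0$. Its partner has five nonzero entries. One of these six partners, call it $\ell_*$, must have $|c_{\ell_*}(0)|\ge1/600$. Finally, $|c_{\ell_*}(I)-c_{\ell_*}(0)|\le C_d\eps_*$.
\end{proof}

The next lemma determines how large the new actions must be. Frequency shifts of this inverse square order also appear in \cite{MP,Chen}.

\begin{lemma}[Frequencies of the closed gaps]\label{lem:closed}
There is $C_0\ge1$, independent of $L$, such that $|\nu_m(I^0)|\le C_0L^{-2}$ for $m\in\cS_1$.
\end{lemma}

\begin{proof}
Restrict $Q$, $F_+=\partial_{z_m}Q$ and $F_-=\partial_{\bar z_m}Q$ to the $d$-dimensional torus $\tT(\cS_0,I^0)$. By \eqref{series}, they are bounded in every $C^k$ uniformly in $L$, and $|F_+-1|\le\frac12$. On this torus $D_t$ and $D_x$ are constant vector fields. Their coefficients, and the number $\nu_m=\nu_m(I^0)$, are bounded uniformly in $L$. The function $V=2(|Q|^2-\sum I^0_j)$ has mean zero, by the formula for the mass. Differentiating \eqref{inv} in $z_m$ and in $\bar z_m$ at $z_m=0$ gives
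\begin{align*}
(\nu_m+\im D_t+2\im mD_x+D_x^2)F_+&=VF_++Q^2\overline{F_-},\\
(-2m^2-\nu_m+\im D_t-2\im mD_x+D_x^2)F_-&=VF_-+Q^2\overline{F_+}.
\end{align*}
The second equation gives $F_-=O(L^{-1})$ in $C^1$, and then $F_-=O(L^{-2})$ in $C^0$. The first gives $D_xF_+=O(L^{-1})$. Now divide the first equation by $F_+$ and take the mean $\langle\cdot\rangle$ over the torus. Derivatives of $\log F_+$ have mean zero, so
\[
\nu_m=\big\langle Q^2\overline{F_-}/F_+\big\rangle-\big\langle(D_xF_+/F_+)^2\big\rangle=O(L^{-2}).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:periodic}}
Let $P=\lfloor L^2/(2C_0)\rfloor$ and $h=1/P$. Then $L^{-2}\le h\le CL^{-2}$, and $|\nu_m(I^0)|\le h/2$ on $\cS_1$. We choose a target $\nu^*\in h\Z^\cS$ as follows. For $m\in\cS_0$, let $\nu^*_m$ be a multiple of $h$ nearest to $\nu_m(I^0)$. For $m\in\cS_1$, let $\nu_m^*=-3h$ if $\ell_{*,m}=-1$, and $\nu^*_m=-2h$ otherwise. Then $\ell_*\cdot\nu^*=0$ and $|\nu(I^0)-\nu^*|_\infty\le7h/2$.

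By \eqref{twist}, the equation $\nu(I)=\nu^*$ is equivalent to
\[
I=I^0+\big(\nu(I^0)-\nu^*\big)+\big(R(I)-R(I^0)\big).
\]
The right side is a contraction of the cube $|I-I^0|_\infty\le4h$. Its fixed point $I^*$ satisfies $I^*_m\ge2h-\frac h2-\frac h2=h$ on $\cS_1$. It is positive on $\cS_0$ because $L$ is large. Put $\tT_*=\tT(\cS,I^*)$. On this torus all frequencies lie in $h\Z$, so all solutions have period $2\pi P$. Moreover $\ell_*\cdot\omega=m_*^2$.

Let $p$ be the solution with $\Phi(p(0))=z\in\tT_*$. The space-time mean of $p\,e^{-\im(m_*x-m_*^2t)}$ is
\[
\sum_{\ell\cdot\bm=m_*,\ \ell\cdot\omega=m_*^2}c_\ell(I^*)z^\ell .
\]
This is a Fourier series in the angles of $z$, and it includes the term $\ell_*$. For some $z$ its modulus is therefore at least $|c_{\ell_*}(I^*)z^{\ell_*}|\ge10^{-3}h^{5/2}\ge L^{-6}$. After multiplying $z$ by a phase, the mean has the form $-\im\kappa$ with $\kappa\ge L^{-6}$. This defines $q_*$.

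A monomial of degree $n$ in \eqref{series} has space frequency at most $CnL$ and time frequency at most $CnL^2$. Summing the series gives (iii). In particular $\kappa\le1$, which completes (ii). Finally, let $z^0\in\tT(\cS_0,I^0)$ have the same angles as $z$ on $\cS_0$. Then $|z-z^0|_\infty\le2\sqrt h\le C/L$. The values of a monomial of degree $n$ at $z$ and $z^0$ differ by at most $n(2\eps_*)^{(n-1)/2}C/L$. Summing the series with weights $(CnL)^{s'}$ gives (i). \qed

\section{Construction of the toy model}\label{sec:toy}

\subsection{The tree of frequencies}
Let $\cV$ be the set of words in $\{0,1\}$ of length $|v|\le g$, so that $\#\cV<2L$. The root is the empty word $\emptyset$. The children of $v$ are $v0$ and $v1$, its parent is $v^-$, and its sibling is $v^*$. As in \cite{CKSTT}, we avoid unwanted resonances by using rational points on circles.

\begin{lemma}\label{lem:tree}
There are distinct points $\xi_v\in\Z^2$, $v\in\cV$, such that:
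\begin{itemize}
\item[(I)] If $|v|<g$, then $\xi_v=\xi_{v0}+\xi_{v1}$, $\ \xi_{v0}\cdot\xi_{v1}=0$, and $|\xi_{v0}|^2,|\xi_{v1}|^2\le\frac45|\xi_v|^2$.
\item[(II)] If $\xi_v\cdot\xi_{v'}=0$, then $v$ and $v'$ are siblings.
\item[(III)] If $v\ne v'$ and $\xi_{v'}\cdot(\xi_v-\xi_{v'})=0$, then $v'$ is a child of $v$.
\item[(IV)] Both coordinates of $\xi_v$ are nonzero, and $|\xi_v|\le e^{L^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We first work in $\mathbb Q^2\subset\C$. Start from $\xi_\emptyset=1+\im$ and add one pair of children at a time. The children of $v$ will be
\[
\xi_{v0}=\frac{\xi_v}{1+\im t},\qquad \xi_{v1}=\frac{\im t\,\xi_v}{1+\im t},\qquad t=\frac n{32L},\quad n\in\Z\cap[32L,64L].
\]
They satisfy (I) and lie on the circle $\Gamma_v=\{\zeta:\zeta\cdot(\xi_v-\zeta)=0\}$. Being orthogonal and nonzero, they do not violate (III) between themselves. The other geometric conditions hold if both children avoid the following curves, where $v'$ ranges over the words already placed: the two axes, the lines $\zeta\cdot\xi_{v'}=0$, the lines $\xi_{v'}\cdot(\zeta-\xi_{v'})=0$, and the circles $\Gamma_{v'}$ with $v'\ne v$.

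These are at most $6L+2$ curves, and each meets $\Gamma_v$ in at most two points. Each child depends injectively on $t$. So at most $24L+8$ of the $32L+1$ values of $t$ are excluded, and the construction can continue.

There are fewer than $L$ steps. Each multiplies the common denominator by at most $(32L)^2+n^2\le CL^2$. Clearing denominators gives integer points with $|\xi_v|\le\sqrt2(CL^2)^L\le e^{L^2}$.
\end{proof}

Define the weights of the generations and an exponent $\gamma>0$ by
\[
\Sigma_j=\sum_{|v|=j}\big(|\xi_v|/|\xi_\emptyset|\big)^{2s},\qquad \gamma=\tfrac12|1-s|\log_2\tfrac54 .
\]
By (I), the numbers $|\xi_v|^2/|\xi_\emptyset|^2$ with $|v|=j$ add up to $1$, and each is at most $(4/5)^j$. Hence
\begin{equation}\label{weights}
\Sigma_0=1,\qquad\Sigma_j\le L,\qquad \Sigma_g\ge L^{2\gamma}\ \text{ if }s<1,\qquad \Sigma_g\le L^{-2\gamma}\ \text{ if }s>1 .
\end{equation}

\subsection{The dyadic system}
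If all waves of generation $j$ have the same real amplitude $b_j$, the three-wave dynamics on the tree turns out to be
\begin{equation}\label{toy}
\dot b_j=b_{j+1}^2-b_{j-1}b_j,\qquad 0\le j\le g,\qquad b_{-1}=b_{g+1}=0 .
\end{equation}
This is a constant coefficient version of the dyadic models of fluid mechanics; see for instance \cite{KP}. It conserves $\sum b_j^2$. If $b(\tau)$ is a solution, so is $-b(\tau_*-\tau)$ for any $\tau_*$.

\begin{lemma}\label{lem:toy}
Let $b$ solve \eqref{toy} with $b(0)=(0,\dots,0,1)$. Then $\sum_{j\ge1}b_j(\tau_*)^2\le L^{-2}$ for some $\tau_*\in(0,L^6]$.
\end{lemma}

\begin{proof}
Let $B_j=\int_0^{L^6}b_j^2\,\di\tau$. Integrating \eqref{toy} gives $B_{j+1}\le1+\sqrt{B_{j-1}B_j}$ for $0\le j<g$. Since $B_{-1}=0$ and $B_0\le L^6$, we get $B_1\le1$ and $B_2\le1+L^3$. By induction, $B_j\le j+L^3$ for $1\le j\le g$. So the mean of $\sum_{j\ge1}b_j^2$ over $[0,L^6]$ is at most $g(g+L^3)L^{-6}\le L^{-2}$.
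\end{proof}

\section{The approximation argument}\label{sec:approx}

Let $q_*,m_*,\kappa$ be as in Proposition \ref{prop:periodic}. Put
\[
N=\lceil e^{L^{15}}\rceil,\qquad k_v=(m_*,0)+N\xi_v .
\]
As in \cite{GHHMP}, our solutions have Fourier support in the invariant lattice $\Z\times N\Z$.

\begin{theorem}\label{thm:approx}
Let $b$ be a real solution of \eqref{toy} with $\sum b_j^2=1$, and let
\begin{equation}\label{range}
e^{L^{14}}/N\le a\le e^{-L^{14}} .
\end{equation}
Let $u$ solve \eqref{wick} with $u(0)=q_*(0)+a\sum_{v\in\cV}b_{|v|}(0)e^{\im k_v\cdot(x,y)}$. Then
\[
\big|e^{\im|k_v|^2t}\,\widehat u_{k_v}(t)-a\,b_{|v|}(2\kappa at)\big|\le a/10
\]
for all $v\in\cV$ and all integers $0\le t\le L^{12}/a$.
\end{theorem}

We first deduce the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $b$ and $\tau_*$ from Lemma \ref{lem:toy}. For $a$ satisfying \eqref{range}, put $T=\lceil\tau_*/(2\kappa a)\rceil$. Then
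\[
0<T\le L^{12}/a\le e^{L^{16}},\qquad |2\kappa aT-\tau_*|\le2a .
\]
Since $|\dot b_j|\le2$, replacing $2\kappa aT$ by $\tau_*$ changes each amplitude of the toy model by at most $4a$. Let $J=N|\xi_\emptyset|$, and note that $\frac12N|\xi_v|\le1+|k_v|\le2N|\xi_v|$.

\smallskip
(1) Let $0<s<1$ and $a=L^{-\gamma/2}J^{-s}$. Then $e^{-2L^2}N^{-s}\le a\le N^{-s}$, so \eqref{range} holds for large $L$. Apply Theorem \ref{thm:approx} to the reversed solution $-b(\tau_*-\tau)$. By Proposition \ref{prop:periodic}(i), Lemma \ref{lem:toy} and \eqref{weights},
\[
\dist_{H^s}(u(0),\cT)\le CL^{s-1}+CaJ^s\Big(\sum_j\Sigma_jb_j(\tau_*)^2\Big)^{1/2}\le CL^{-\gamma/2}.
\]
At time $T$, every leaf $v$ has $|\widehat u_{k_v}(T)|\ge a/2$. Hence
\[
\|u(T)\|_{H^s}\ge c\,aJ^s\Sigma_g^{1/2}\ge cL^{\gamma/2}.
\]
Choose for $L$ the least power of two above $(K/\delta)^{4/\gamma}$. This proves (1), with $\beta=65/\gamma$.

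\smallskip
(2) Let $s>1$ and $a=e^{L^{14}}/N$. Apply Theorem \ref{thm:approx} to $b$ itself. We have $aJ^s\ge e^{L^{14}}$, while $\|q_*(0)\|_{H^s}\le CL^{s-1}$. So Proposition \ref{prop:periodic}(i) and \eqref{weights} give
\[
\dist_{L^2}(u(0),\cT)\le C/L,\qquad \|u(0)\|_{H^s}\le CaJ^sL^{-\gamma}.
\]
At time $T$ the root has $|\widehat u_{k_\emptyset}(T)|\ge a/2$, so $\|u(T)\|_{H^s}\ge c\,aJ^s$. Choose for $L$ the least power of two above $K^{2/\gamma}$. This proves (2), with $\sigma=33/\gamma$ and $\sigma'=1/\gamma$.
\end{proof}

\subsection{Estimates on a unit time interval}
We write $O_*(Z)$ for a quantity bounded by $e^{CL^2}Z$. We also put
\[
A=3La,\qquad \eta=a/N+a^3 .
\]
For $\phi\in\C$ and $w\in\C^\cV$ define
\[
\cB(\phi,w)_v=-2\im\big(\bar\phi\,w_{v0}w_{v1}+\phi\,w_{v^-}\overline{w_{v^*}}\big),
\]
omitting the first term at the leaves and the second at the root. This expression is real linear in $\phi$, and $\|\cB(\phi,w)\|_{\ell^1}\le4|\phi|\|w\|_{\ell^1}^2$. By \eqref{toy}, the amplitudes $w^0_v(t)=a\,b_{|v|}(2\kappa at)$ solve $\dot w^0=\cB(-\im\kappa,w^0)$.

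The primitive $\chi(t)=\int_0^t(\phi_*+\im\kappa)$ is periodic and bounded by $CL^2$. Therefore $w=w^0+\cB(\chi,w^0)$ satisfies, in $\ell^1$ and for all times,
\begin{equation}\label{w}
w(0)=w^0(0),\qquad w-w^0=O_*(a^2),\qquad \dot w=\cB(\phi_*,w)+O_*(a^3).
\end{equation}
Our approximation to the part of $u$ that depends on $y$ is
\[
W(t)=\sum_{v\in\cV}w_v(t)\,e^{\im(k_v\cdot(x,y)-|k_v|^2t)} .
\]
It satisfies $\|W\|_1\le A$ and $\Pi W=0$. We take $\eps_*$ so small that $\|p\|_1\le r/2$ on $\cT_*$, with $r$ as in Lemma \ref{lem:local}.

\begin{lemma}\label{lem:consistent}
For every solution $p$ on $\cT_*$ and every $t_0$,
\[
\big\|\Psi\big(p(t_0)+W(t_0)\big)-p(t_0+1)-W(t_0+1)\big\|_X\le CA^2\big\|\Phi(p(t_0))-\Phi(q_*(t_0))\big\|_{\ell^2}+O_*(\eta).
\]
\end{lemma}

\begin{proof}
We use the usual correctors of multiphase geometric optics; compare \cite{CDS}. By Lemma \ref{lem:local}, it suffices to find a smooth $G$ with $\|G\|_1=O_*(a/N)$ such that, for $U=p+W+G$, the residual $\|(\im\partial_t+\Delta)U-\cN(U)\|_1$ obeys the stated bound.

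The Galilean transformation $u\mapsto e^{-\im(m_*x+m_*^2t)}u(t,x+2m_*t,y)$ commutes with both sides of \eqref{wick}. It preserves $\|\cdot\|_1$ and the form of the bounds in Proposition \ref{prop:periodic}(iii). After applying it,
\[
W=\sum_vw_vE_{\xi_v,|\xi_v|^2},\qquad\text{where}\quad E_{\zeta,\mu}=e^{\im(N\zeta\cdot(x,y)-N^2\mu t)},
\]
and $\phi_*$ is the mean in $x$ of $q_*$. Let $\phi(t)$ be the mean in $x$ of $p$, and let $V=2(|p|^2-M(p))$. Since $M(p+W)=M(p)+M(W)$,
\[
\cN(p+W)=\cN(p)+\Big[VW+p^2\overline W+\bar pW^2+2p\big(|W|^2-M(W)\big)\Big]+\cN(W).
\]
The bracket is a sum of $O(L^2)$ terms $F(t,x)E_{\zeta,\mu}$ of four kinds:
\[
\begin{array}{l|c|c}
F&\zeta&\mu-|\zeta|^2\\ \hline
Vw_v&\xi_v&0\\
p^2\,\overline{w_v}&-\xi_v&-2|\xi_v|^2\\
\bar p\,w_vw_{v'}&\xi_v+\xi_{v'}&-2\,\xi_v\cdot\xi_{v'}\\
2p\,w_v\overline{w_{v'}}\quad(v\ne v')&\xi_v-\xi_{v'}&2\,\xi_{v'}\cdot(\xi_v-\xi_{v'})
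\end{array}
\]
By Lemma \ref{lem:tree}, $\mu=|\zeta|^2$ holds in the third row exactly when $v,v'$ are siblings, and in the fourth exactly when $v'$ is a child of $v$. So whenever $\mu=|\zeta|^2$, the point $\zeta$ belongs to the tree, and its first coordinate $\zeta_1$ is a nonzero integer. In these terms we split off the mean of $F$ in $x$. As $V$ has mean zero, the parts split off add up to
\[
\sum_v\im\,\cB(\phi,w)_v\,E_{\xi_v,|\xi_v|^2}.
\]

To each remaining term $FE_{\zeta,\mu}$ we associate
\[
f=\frac F{N^2(\mu-|\zeta|^2)}\quad\text{if }\mu\ne|\zeta|^2,\qquad\quad f=\frac{\partial_x^{-1}F}{2\im N\zeta_1}\quad\text{if }\mu=|\zeta|^2 .
\]
The functions $F,\partial_tF,\partial_xF,\partial_x^2F$ are $O_*(a)$ in $\|\cdot\|_1$, and $|\zeta|=O_*(1)$. Hence $\|f\|_1=O_*(a/N)$, and in the same norm
\begin{align*}
(\im\partial_t+\Delta)(fE_{\zeta,\mu})&=\big(N^2(\mu-|\zeta|^2)f+2\im N\zeta_1\partial_xf+\im\partial_tf+\partial_x^2f\big)E_{\zeta,\mu}\\
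&=FE_{\zeta,\mu}+O_*(a/N).
\end{align*}
Let $G$ be the sum of all the $fE_{\zeta,\mu}$. We have $\cN(W)=O_*(a^3)$ and $\cN(U)-\cN(p+W)=O_*(a/N)$. Together with \eqref{w}, this gives
\[
\|(\im\partial_t+\Delta)U-\cN(U)\|_1\le\|\dot w-\cB(\phi,w)\|_{\ell^1}+O_*(\eta)\le4A^2|\phi-\phi_*|+O_*(\eta).
\]
Back in the original frame, $|\phi-\phi_*|\le\|p-q_*\|_{L^2}\le C\|\Phi(p)-\Phi(q_*)\|_{\ell^2}$. The last quantity is constant in time, because the flow on $\tT_*$ is a rigid rotation.
\end{proof}

The next lemma is all we need to know about the transverse linearized flow. Let $X_N$ be the subspace of $X$ with $y$-frequencies in $N\Z\setminus\{0\}$.

\begin{lemma}\label{lem:linear}
For $p_0\in\cT_*$, the operator $\di\Psi(p_0)$ maps $X_N$ to itself with norm at most $1+CL^2/N$.
\end{lemma}

\begin{proof}
Let $p$ be the solution starting at $p_0$, and $V=2(|p|^2-M(p))$. The differential of $M$ at $p$ vanishes on $X_N$. So the linearized equation preserves $X_N$, and on this space it reads
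\[
(\im\partial_t+\Delta)f=Vf+p^2\bar f .
\]
By density we may take $f$ smooth. Gronwall's inequality gives $\|f(t)\|_X\le C\|f(0)\|_X$ on $[0,1]$. On $X_N$ the operators $\Delta^{-1}$ and $\partial_x\Delta^{-1}$ have norm at most $1/N$, and
\[
(\im\partial_t+\Delta)\Delta^{-1}\bar f=2\bar f-\Delta^{-1}(V\bar f+\bar p^2f).
\]
Put $G=\frac12p^2\Delta^{-1}\bar f$. The product rule and Proposition \ref{prop:periodic}(iii) give
\[
\|G\|_X+\|(\im\partial_t+\Delta-V)(f-G)\|_X\le CL^2N^{-1}\|f(0)\|_X .
\]
Since $V$ is real and independent of $y$, the propagator of $\im\partial_t+\Delta-V$ preserves the $L^2_x$ norm of each Fourier mode in $y$. It is thus an isometry of $X$, and Duhamel's formula for $f-G$ ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:approx}}
At integer times $j\ge0$ write
\[
u(j)=q_j+W(j)+f_j,\qquad q_j=\Pi u(j),\qquad f_j\in X_N .
\]
By conservation of mass, all $q_j$ lie in a small ball of $L^2(\T)$, on which $\Phi$ is bi-Lipschitz. We measure separately the distance to the torus and the distance to the reference orbit:
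\[
\rho_j=\dist_{\ell^2}(\Phi(q_j),\tT_*),\qquad \vartheta_j=\|\Phi(q_j)-\Phi(q_*(j))\|_{\ell^2}.
\]
Errors in the actions make the angles drift, so we give $\vartheta_j$ a small weight and set
\[
\mathcal E_j=\|f_j\|_X+\rho_j+A\vartheta_j .
\]
Thus $\mathcal E_0=0$. We claim that
\begin{equation}\label{step}
\mathcal E_j\le a\quad\Longrightarrow\quad\mathcal E_{j+1}\le(1+CA)\mathcal E_j+O_*(\eta).
\end{equation}

Assume $\mathcal E_j\le a$. Choose $p_j\in\cT_*$ with $\|\Phi(p_j)-\Phi(q_j)\|_{\ell^2}=\rho_j$. Then
\[
\|q_j-p_j\|_X\le C\rho_j,\qquad\|\Phi(p_j)-\Phi(q_*(j))\|_{\ell^2}\le\rho_j+\vartheta_j .
\]
By Lemma \ref{lem:local}(i) and Taylor's formula, we have in $X$
\begin{align*}
u(j+1)&=\Psi\big(p_j+W(j)\big)+\di\Psi(p_j)(q_j-p_j+f_j)+O(A\mathcal E_j),\\
\Psi(q_j)&=\Psi(p_j)+\di\Psi(p_j)(q_j-p_j)+O(A\mathcal E_j).
\end{align*}
Subtract, and apply Lemma \ref{lem:consistent} to the solution with $p(j)=p_j$. Since $A^2(\rho_j+\vartheta_j)\le A\mathcal E_j$, we obtain
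\[
u(j+1)=\Psi(q_j)+W(j+1)+\di\Psi(p_j)f_j+R_j,\qquad\|R_j\|_X\le CA\mathcal E_j+O_*(\eta).
\]
In other words,
\[
q_{j+1}=\Psi(q_j)+\Pi R_j,\qquad f_{j+1}=\di\Psi(p_j)f_j+(1-\Pi)R_j .
\]

We now bound the three parts of $\mathcal E_{j+1}$. Lemma \ref{lem:linear} and \eqref{range} give
\[
\|f_{j+1}\|_X\le(1+A)\|f_j\|_X+\|R_j\|_X .
\]
The one-dimensional flow preserves every $|z_m|$, and hence the distance to $\tT_*$. Therefore
\[
\rho_{j+1}\le\rho_j+C\|R_j\|_X .
\]
Finally, $\|q_{j+1}-\Psi(p_j)\|_{L^2}\le C\rho_j+\|R_j\|_X$, and the flow is an isometry of $\tT_*$. Therefore
\[
\vartheta_{j+1}\le\vartheta_j+C\rho_j+C\|R_j\|_X .
\]
Adding these inequalities, the last with weight $A$, proves \eqref{step}.

For $j\le L^{12}/a$ we have $Aj\le3L^{13}$. Induction on $j$, using \eqref{step} and \eqref{range}, gives
\[
\mathcal E_j\le j\,e^{CAj}\,O_*(\eta)\le e^{CL^{13}}\big(N^{-1}+a^2\big)\le2e^{CL^{13}-L^{14}}a\le a/20 .
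\]
The coefficient $e^{\im|k_v|^2j}\widehat u_{k_v}(j)$ differs from $w_v(j)$ by at most $\|f_j\|_X\le a/20$. By \eqref{w}, $|w_v(j)-w_v^0(j)|\le a/20$ as well. This proves the theorem. \qed

\begin{thebibliography}{GHHMP23}

\bibitem[BGL26]{BGL} D.~Bambusi, M.~Guardia and B.~Langella, \emph{Growth of Sobolev norm for NLS with a multiplicative potential}, arXiv:2612.26677.

\bibitem[Bou93]{Bou93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem[Bou00]{Bou00} J.~Bourgain, \emph{Problems in Hamiltonian PDE's}, Geom. Funct. Anal., Special Volume, Part I (2000), 32--56.

\bibitem[CDS10]{CDS} R.~Carles, E.~Dumas and C.~Sparber, \emph{Multiphase weakly nonlinear geometric optics for Schr\"odinger equations}, SIAM J. Math. Anal. 42 (2010), 489--518.

\bibitem[Che26a]{Chen} X.~Chen, \emph{Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.

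\bibitem[Che26b]{ChenNote} X.~Chen, \emph{A note on the sharp growth of Sobolev norms for the defocusing cubic NLS on the square torus}, arXiv:2612.24938.

\bibitem[CK01]{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem[CKSTT10]{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem[GS24]{GS} F.~Giuliani and R.~Scandone, \emph{Energy cascade and Sobolev norms inflation for the quantum Euler equations on tori}, arXiv:2410.21080.

\bibitem[GrK14]{GrK} B.~Gr\'ebert and T.~Kappeler, \emph{The Defocusing NLS Equation and Its Normal Form}, EMS Ser. Lect. Math., Z\"urich, 2014.

\bibitem[GHHMP23]{GHHMP} M.~Guardia, Z.~Hani, E.~Haus, A.~Maspero and M.~Procesi, \emph{Strong nonlinear instability and growth of Sobolev norms near quasiperiodic finite gap tori for the 2D cubic NLS equation}, J. Eur. Math. Soc. 25 (2023), 1497--1551. Numbering refers to arXiv:1810.03694.

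\bibitem[GuK15]{GuK} M.~Guardia and V.~Kaloshin, \emph{Growth of Sobolev norms in the cubic defocusing nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 17 (2015), 71--149; erratum, 19 (2017), 601--602.

\bibitem[Han14]{Hani} Z.~Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. 211 (2014), 929--964.

\bibitem[KP05]{KP} N.~H.~Katz and N.~Pavlovi\'c, \emph{Finite time blow-up for a dyadic model of the Euler equations}, Trans. Amer. Math. Soc. 357 (2005), 695--708.

\bibitem[Mas18]{Mas} A.~Maspero, \emph{Tame majorant analyticity for the Birkhoff map of the defocusing nonlinear Schr\"odinger equation on the circle}, Nonlinearity 31 (2018); arXiv:1707.01668.

\bibitem[MP18]{MP} A.~Maspero and M.~Procesi, \emph{Long time stability of small finite gap solutions of the cubic nonlinear Schr\"odinger equation on $\T^2$}, J. Differential Equations 265 (2018), 3212--3309.

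\bibitem[TV12]{TV} N.~Tzvetkov and N.~Visciglia, \emph{Small data scattering for the nonlinear Schr\"odinger equation on product spaces}, Comm. Partial Differential Equations 37 (2012), 125--135.

\bibitem[Zyg74]{Zyg} A.~Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}
\end{document}
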